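# Stable Assignments with Finite Groups of Unbounded Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuum of players splits into finite groups. When can this be done so that no group wants to deviate? We answer this question for Polish type spaces, with no bound on group sizes. With transferable utility and any Borel surplus, stable payoffs exist if and only if maximal welfare is finite. For upper semi-continuous surplus we also characterize when an assignment pays them exactly. Without transferable utility, every Borel game has an approximately feasible payoff that almost no group blocks, and lower hemicontinuity makes the f-core non-empty. The f-core can be empty without transferability or continuity: in a roommate market, an arbitrarily small tax on transfers suffices.

## 1 Introduction

We study a continuum of players who cooperate in finite groups. An assignment of players to groups is stable if the groups can pay their members so well that no new group could offer all of its members more.

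Wang (2020) proves that a stable assignment exists when utility is transferable, group sizes are bounded, the type space is compact and the surplus is continuous. He also describes an extension to upper semi-continuous surplus functions with an additive upper bound. Without transferable utility, Kaneko and Wooders (1986, 1996) prove that the f-core is non-empty, where the f-core asks only for approximate feasibility. They assume either finitely many types, or bounded group sizes together with continuity. Recent results for general type spaces, such as Greinecker and Vocke (2026), also rely on continuity.

The statement one would like is that the f-core is non-empty without bounded sizes, continuity or transferable utility. We show that the size bound can always be dropped, and that either of the other two hypotheses can be dropped, but not both.

With transferable utility, we prove duality and dual attainment for every Borel surplus on groups of all finite sizes. The f-core therefore contains an integrable payoff exactly when welfare is finite. If the surplus is upper semi-continuous, the only further obstacle to an exact stable assignment is an escape of players to ever larger groups (Theorems 1 and 2).

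Without transferable utility, we prove existence for every Borel game if null sets of blocking groups are ignored. Under lower hemicontinuity no blocking group remains at all (Theorem 3). We then give a game of pairs, with compact types and closed convex feasible sets, whose f-core is empty (Theorem 4).

The two existence proofs pass to the limit in different ways. With transferable utility we average the payoffs of truncated games, which preserves the linear no-blocking constraints. Without it we solve finite games by Scarf's lemma and keep the lowest payoff that survives in a weak limit. The counterexample comes from ergodic theory.

Section 2 treats transferable utility and Section 3 non-transferable utility. Each ends with a review of related work. Section 4 concludes. The results we cite in proofs are stated in Appendix A.

## 2 Games with Transferable Utility

### 2.1 Model

#### 2.1.1 Type Space and Groups

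Types form a Polish space $(I,d)$ with a Borel probability measure $\mu$. As in Wang (2020), the players of one type may be divided among different groups. The set of groups is the disjoint union
$$\mathcal G=\bigsqcup_{n\ge1}I^n .$$
A group $x=(x_1,\dots,x_n)$ has size $|x|=n$. For a function $f$ on $I$ we write
$$f[x]=\sum_j f(x_j),\qquad \vec f(x)=(f(x_1),\dots,f(x_n)).$$

#### 2.1.2 Surplus Function

A *surplus function* is a Borel map $s:\mathcal G\to[0,\infty)$ that does not depend on the order of the members. The *feasible set* of a group is
$$V(x)=\Big\{y\in\mathbb R_+^{|x|}:\ \sum_j y_j\le s(x)\Big\}.\tag{1}$$
We phrase the definitions below in terms of $V$, so that Section 3 can use them as well.

#### 2.1.3 Assignments

A measure $\tau$ on $\mathcal G$ employs the population $L\tau$ defined by $L\tau(A)=\int 1_A[x]\,d\tau$. Thus $\int f\,dL\tau=\int f[x]\,d\tau$. An *assignment* is a measure $\tau$ with $L\tau=\mu$. Maximal welfare is
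$$W=\sup_{L\tau=\mu}\int s\,d\tau\in[0,\infty].$$
A sequence of assignments is *maximizing* if its welfare tends to $W$. It is *size-tight* if
$$\lim_{N\to\infty}\limsup_{k\to\infty}\int_{|x|>N}|x|\,d\tau_k=0 .$$
An *allocation* $(\tau,y)$ is an assignment together with a Borel selection $y(x)\in V(x)$.

#### 2.1.4 Stability

A *payoff function* is a Borel map $u:I\to[0,\infty]$. An *imputation* is an integrable payoff function. A group $x$ *blocks* $u$ if some $y\in V(x)$ has $y_j>u(x_j)$ for all $j$. Under (1), the unblocked payoff functions form the set
$$\mathcal U=\{u:\ u[x]\ge s(x)\text{ for all }x\in\mathcal G\}.$$

We call $u$ *exactly feasible* under $\tau$ if $\vec u(x)\in V(x)$ for $\tau$-almost all $x$. An assignment is *stable* if some unblocked imputation is exactly feasible under it.

For $\varepsilon>0$ put $u_\varepsilon=(\min(u,1/\varepsilon)-\varepsilon)^+$. We call $u$ *approximately feasible* if there are allocations $(\tau_k,y^k)$ such that, for every $\varepsilon>0$,
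$$D_k(\varepsilon):=\int\#\{j:\ y^k_j(x)<u_\varepsilon(x_j)\}\,d\tau_k\longrightarrow0 .\tag{2}$$
Such a sequence is an *approximating sequence* for $u$. Condition (2) is the distributional form of Kaneko and Wooders' feasibility up to convergence in measure. The *f-core* is the set of unblocked, approximately feasible payoff functions.

### 2.2 Results

**Theorem 1.** *Let $s$ be any surplus function.*

1. *An assignment is stable if and only if its welfare is finite and equal to $W$.*
2. *The f-core contains an imputation if and only if $W<\infty$.*
3. *If $s$ is upper semi-continuous, a stable assignment exists if and only if $W<\infty$ and some maximizing sequence is size-tight.*

Theorem 1 rests on the following duality.

**Theorem 2.** *For any surplus function,*
$$W=\min_{u\in\mathcal U}\int u\,d\mu .$$
*If $W<\infty$, the minimizers are exactly the elements of the f-core, and each of them is exactly feasible under every stable assignment.*

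Size-tightness can be verified from $s$. For a population $\nu$, let $W_K(\nu)$ be its maximal welfare when only groups of size at most $K$ may form. For a group $x$, put $W_K(x)=W_K(\sum_j\delta_{x_j})$.

**Corollary 1.** *Let $s$ be upper semi-continuous and $W<\infty$. Suppose there are an integer $K$ and positive numbers $\eta_n\to0$ with*
$$s(x)\le W_K(x)+\eta_{|x|}\,|x|\qquad\text{for all }x .$$
*Then a stable assignment exists. This applies in particular if $\sup_{I^n}s=o(n)$.*

**Proposition 1.** *Let $W<\infty$. Suppose $|s(x)-s(x')|\le\sum_j\omega(d(x_j,x'_j))$ whenever $|x|=|x'|$, where $\omega$ is continuous, non-decreasing and subadditive with $\omega(0)=0$. Then the f-core contains a real-valued imputation with modulus of continuity $\omega$.*

#### 2.2.1 Remarks

To permit only the sizes $N'\le n\le N$, set $s=0$ for all other sizes. In a stable assignment, the members of a group without surplus receive zero. They can be regrouped with players of their own type into groups of size $N'$. So nothing is lost by allowing all sizes.

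If $I$ is compact and $s$ is continuous with bounded sizes, then $s$ has a concave modulus of continuity. Corollary 1 and Proposition 1 then recover Theorem 1 of Wang (2020), including the continuous imputation. For bounded sizes and upper semi-continuous $s$, his additive upper bound is replaced by the necessary condition $W<\infty$.

An imputation may be infinite on a null set of types. This amounts to ignoring the groups that contain such a type.

### 2.3 Proof

For any $u\in\mathcal U$ and any assignment $\tau$ we have weak duality:
$$\int s\,d\tau\le\int u[x]\,d\tau=\int u\,d\mu .\tag{3}$$
We prove the reverse inequality first for truncated games and then in general. Afterwards we turn to feasibility.

#### 2.3.1 Bounded Games

**Lemma 1.** *If $s$ is bounded and vanishes on groups of size above $N\ge2$, then $\inf_{u\in\mathcal U}\int u\,d\mu=W$.*

*Proof.* Add an isolated dummy type $*$ and put $\lambda=(\mu+(N-1)\delta_*)/N$. For $z\in(I\sqcup\{*\})^N$, let $S(z)$ be the surplus of the group left after deleting the dummies, with $S(*,\dots,*)=0$.

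Deleting dummies turns a coupling $\pi$ of $N$ copies of $\lambda$ into an assignment with welfare $\int S\,d\pi$. Hence $\int S\,d\pi\le W$. Given $\eta>0$, Kellerer's theorem provides $f_1,\dots,f_N$ with
$$\sum_jf_j(z_j)\ge S(z),\qquad\sum_j\int f_j\,d\lambda\le W+\eta .$$
Let $f$ be their average. Since $S$ is symmetric, $\sum_jf(z_j)\ge S(z)$. The number $c=f(*)$ is finite because $*$ is an atom, and $c\ge0$ because $S(*,\dots,*)=0$.

Put $u=f+(N-1)c$ on $I$. Then $\int u\,d\mu=N\int f\,d\lambda\le W+\eta$. For $|x|=n\le N$,
$$u[x]=f[x]+n(N-1)c\ge f[x]+(N-n)c\ge s(x).$$
The case $n=1$ gives $u\ge0$, which covers the larger groups. So $u\in\mathcal U$. ∎

#### 2.3.2 Removing the Bounds

**Lemma 2.** *Some $u\in\mathcal U$ satisfies $\int u\,d\mu=W$.*

*Proof.* If $W=\infty$, take $u\equiv\infty$. Otherwise let $s_k=\min(s,k)1_{\{|x|\le k\}}$. Lemma 1 gives $u_k\ge0$ with $u_k[x]\ge s_k(x)$ for all $x$ and $\int u_k\,d\mu\le W+1/k$.

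By Komlós' theorem, the Cesàro means $v_k$ of a subsequence converge almost everywhere. Define $u=\limsup_kv_k$ at every point. Fatou's lemma gives $\int u\,d\mu\le W$. Every group is finite and $s_k(x)\uparrow s(x)$, so
$$u[x]\ge\limsup_kv_k[x]\ge s(x).$$
Thus $u\in\mathcal U$, and (3) gives equality. ∎

#### 2.3.3 Feasibility

**Lemma 3.** *Every approximately feasible $u$ satisfies $\int u\,d\mu\le W$. Conversely, let $W<\infty$ and let $u$ be as in Lemma 2. Then every maximizing sequence, with a suitable selection, is an approximating sequence for $u$.*

*Proof.* Along an approximating sequence,
$$W\ge\int\sum_jy_j^k\,d\tau_k\ge\int u_\varepsilon\,d\mu-D_k(\varepsilon)/\varepsilon .$$
Let $k\to\infty$ and then $\varepsilon\downarrow0$.

For the converse, put $y_j(x)=u(x_j)s(x)/u[x]$ if $0<u[x]<\infty$, and $y(x)=0$ otherwise. Whenever $u[x]<\infty$, the shortfalls $u(x_j)-y_j(x)$ are non-negative and sum to $u[x]-s(x)$. A member counted in (2) has a shortfall above $\varepsilon$. Hence $D_k(\varepsilon)\le(W-\int s\,d\tau_k)/\varepsilon\to0$. ∎

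The next lemma also applies to the general feasible sets of Section 3. It uses two conditions.

- **(C)** For each $n$, the graph of $V$ is closed in $I^n\times\mathbb R^n_+$, and each $V(x)$ is bounded.
- **(D)** $\kappa_n:=\sup\{\frac1n\sum_j\min(y_j,1):x\in I^n,\ y\in V(x)\}$ tends to $0$.

**Lemma 4.** *Assume (C), and let $u$ have an approximating sequence. If that sequence is size-tight, or if (D) holds, then $u$ is exactly feasible under some assignment.*

*Proof.* See Appendix B.1.

#### 2.3.4 Existence

*Proof of Theorems 1 and 2.* The duality formula follows from (3) and Lemma 2. When $W<\infty$, Lemma 3 identifies the minimizers with the f-core. An unblocked imputation forces $W<\infty$ by (3). This proves part 2 of Theorem 1.

If $\tau$ is stable with imputation $u$, then (3) is an equality between finite numbers, so $\tau$ is optimal. Conversely, let $\int s\,d\tau=W<\infty$ and let $u$ be any minimizer. The non-negative function $u[x]-s(x)$ has zero $\tau$-integral, so $u$ is exactly feasible under $\tau$. This proves part 1 and completes Theorem 2.

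For part 3, a stable assignment gives a constant maximizing sequence, which is size-tight. Conversely, upper semi-continuity of $s$ implies (C). Apply Lemmas 3 and 4 to a minimizer and a size-tight maximizing sequence. ∎

Corollary 1 and Proposition 1 are proved in Appendices B.2 and B.3.

### 2.4 Examples

#### 2.4.1 Group Sizes

Let $I=\mathbb N$ and $\mu(\{n\})=2^{-n}$. Give surplus $n$ to the group of $n$ players of type $n$, and zero to every other group. The unique stable assignment uses groups of every size.

In contrast, take Wang's example $s(x)=|x|-1$. Here $W=1$ is not attained. The f-core contains $u\equiv1$, but no assignment is stable. So size-tightness is not automatic.

#### 2.4.2 Semi-Continuity

Let $\mu$ be uniform on $[0,1]$. Give a pair of distinct types $i,i'$ the surplus $1-|i-i'|$, and give all other groups zero. Pairing nearby types yields a size-tight maximizing sequence, but $W=1/2$ is not attained. So upper semi-continuity cannot be dropped from part 3 of Theorem 1.

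#### 2.4.3 Groups of Positive Mass

Dual attainment does not extend from finite groups to groups of positive mass. In Section 3 of Wang (2020), a group is a measure $\nu\le\mu$ of permitted mass. An assignment is a measure $\gamma$ on groups with $\int\nu\,d\gamma=\mu$. Let $\mu$ be uniform on $[0,1]$, permit only the mass $1/2$, and set
$$s(\nu)=\operatorname*{ess\,inf}_{i}\Big(\frac{d\nu}{d\mu}(i)+i\Big).$$
This surplus is bounded. It is weakly upper semi-continuous, since $s(\nu)\ge c$ means $\nu\ge(c-i)^+\mu$.

Suppose $\gamma$ is stable with imputation $u\in L^1(\mu)$. We have $s(\nu)\le\nu([0,\delta])/\delta+\delta/2$ for every $\delta\in(0,1)$, and $\gamma$ has total mass $2$. Hence $\int u\,d\mu\le\int s\,d\gamma\le1$.

Let $\nu_\delta$ have density $\frac12+\delta$ on $[0,\delta]$ and density $\frac12-\frac{\delta^2}{1-\delta}$ elsewhere. Then $s(\nu_\delta)=\frac12+\delta-O(\delta^2)$, while $\int u\,d\nu_\delta\le\frac12+o(\delta)$. So $\nu_\delta$ blocks for small $\delta$. Theorem 3 of Wang (2020), on groups of positive mass, therefore needs an additional hypothesis.

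### 2.5 Related Literature

The route from duality to stability follows Gretsky, Ostroy and Zame (1992) and Wang (2020). For a fixed number of marginals, Borel duality is due to Kellerer (1984), and Lemma 1 is a reduction to his theorem. The new content of Theorem 2 is that it covers all group sizes at once.

The reduction uses $N$ marginals where Wang uses $N!$. The dummy type is a standard device in partial transport (Caffarelli and McCann, 2010). Komlós-type arguments for dual potentials appear in Beiglböck, Léonard and Schachermayer (2012).

Di Marino, Lewin and Nenna (2022) study transport with an unbounded number of marginals. Their problem has an extra normalization, and they obtain optimal plans for lower semi-continuous superstable costs. The size-by-size limit in Lemma 4 is similar to theirs. Size-tightness and the hypothesis of Corollary 1 are relatives of Wooders' (1994) small group effectiveness.

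## 3 Games with Non-Transferable Utility

### 3.1 Model

We replace (1) by arbitrary feasible sets $V(x)\subset\mathbb R_+^{|x|}$ that respect reordering of the members. We assume only that

- the graph of $V$ is Borel;
- $0\in V(x)$;
- $y\in V(x)$ and $0\le y'\le y$ imply $y'\in V(x)$.

Reservation payoffs are thus normalized to zero, and a forbidden group has $V(x)=\{0\}$. The definitions of Section 2.1 carry over. Since payoffs are now ordinal, stability no longer requires $u$ to be integrable.

We write $z\gg y$ for strict inequality in every coordinate. Besides (C) and (D), we consider one more condition, which holds whenever $V$ is lower hemicontinuous.

- **(O)** For each $y\in\mathbb R^n_+$, the set $\{x\in I^n:z\gg y\text{ for some }z\in V(x)\}$ is open.

### 3.2 Results

**Theorem 3.** *Let $V$ be any game.*

1. *There is an approximately feasible payoff function whose blocking groups form a $\mu^n$-null subset of $I^n$ for every $n$.*
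2. *Under (O), the f-core contains a lower semi-continuous payoff function.*
3. *Under (C) and (D), the payoff functions in parts 1 and 2 are exactly feasible. In particular, (O), (C) and (D) together give a stable assignment.*

Condition (D) holds if group sizes are bounded, or if payoffs per capita vanish uniformly in large groups. If total payoffs are bounded over all allocations, the first computation in Lemma 3 shows that these payoff functions are integrable.

Theorems 1 and 3 suggest that the f-core might always be non-empty. It is not, even if small gains and a null set of types are ignored.

**Theorem 4.** *For each $t\in(0,1]$ there is a game with the following properties.*

1. *The type space is compact, (C) holds, all feasible sets are convex, and only pairs have non-zero feasible payoffs.*
2. *Each productive pair either has transferable utility or loses a fraction $t$ of any transfer.*
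3. *For every approximately feasible $u$ and every null set $Z\subset I$, some pair of types outside $Z$ blocks $u+t/10$.*

*In particular, the f-core is empty.*

### 3.3 Proof

List all vectors with positive rational entries, of all lengths, as $q^1,q^2,\dots$. Let $n_m$ be the length of $q^m$ and put
$$E_m=\{x\in I^{n_m}:q^m\in V(x)\}.$$
A group $x$ blocks $u$ if and only if $x\in E_m$ and $\vec u(x)\ll q^m$ for some $m$.

#### 3.3.1 Finite Approximation

**Lemma 5.** *For each $k$ there are a simple function $u_k\ge0$ and an assignment $\tau_k$ such that*
$$\int|x|\,1_{\{\vec u_k(x)\notin V(x)\}}\,d\tau_k\le\frac1k,\tag{4}$$
$$\mu^{n_m}\{x\in E_m:\vec u_k(x)\ll q^m\}\le\frac1k\qquad(m\le k).\tag{5}$$

*Proof.* See Appendix C.1.

#### 3.3.2 Existence

*Proof of Theorem 3, part 1.* Pass to a subsequence along which $1_{\{u_k<r\}}$ converges weakly in $L^2(\mu)$, for every rational $r>0$. Call the limit $f_r$. Choose Borel versions with values in $[0,1]$ that are non-decreasing in $r$ at every point. Define
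$$u(i)=\inf\{r:f_r(i)>0\},\qquad\inf\emptyset=\infty .$$
Then $f_r>0$ on $\{u<r\}$ and $f_r=0$ on $\{u>r\}$.

Fix $m$ and write $q=q^m$, $n=n_m$. The functions $\prod_j1_{\{u_k(x_j)<q_j\}}$ are uniformly bounded, and their integrals over each rectangle converge to those of $\prod_jf_{q_j}(x_j)$. So they converge weakly to this product in $L^2(\mu^n)$. By (5),
$$\int_{E_m}\prod_jf_{q_j}(x_j)\,d\mu^n=0 .$$
The integrand is positive wherever $\vec u(x)\ll q$. Taking the union over $m$ shows that the blocking groups are null.

For feasibility, fix $\varepsilon>0$. Choose a finite set $R$ of positive rationals that meets every interval $(a,a+\varepsilon)$ with $0\le a\le1/\varepsilon$. If $u_k(i)<u_\varepsilon(i)$, then $u_k(i)<r<u(i)$ for some $r\in R$. Therefore
$$\mu\{u_k<u_\varepsilon\}\le\sum_{r\in R}\int_{\{u>r\}}1_{\{u_k<r\}}\,d\mu\longrightarrow\sum_{r\in R}\int_{\{u>r\}}f_r\,d\mu=0 .$$
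Put $y^k(x)=\vec u_k(x)$ when this vector is feasible, and $y^k(x)=0$ otherwise. By (4), $D_k(\varepsilon)\le1/k+\mu\{u_k<u_\varepsilon\}\to0$.

*Part 2.* Fix a countable base of the topology of $I$ and put
$$\tilde u(i)=\sup\{\operatorname{ess\,inf}_Ou:\ O\ni i\text{ a basic open set}\},$$
where the essential infimum over a null set is $\infty$. The function $\tilde u$ is lower semi-continuous, and $\tilde u\le u$ almost everywhere. So $\tilde u$ is approximately feasible.

Suppose $x$ blocks $\tilde u$ through $z\in V(x)$. Choose $y\ll z$ with $y_j>\tilde u(x_j)$ for all $j$. By (O), there are basic neighborhoods $O_j$ of the $x_j$ such that every group in $\prod_jO_j$ has a feasible vector $\gg y$. Each set $A_j=O_j\cap\{u<y_j\}$ has positive measure, and every group in $\prod_jA_j$ blocks $u$. This contradicts part 1.

*Part 3.* Apply Lemma 4. ∎

#### 3.3.3 A Game with an Empty f-Core

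*Proof of Theorem 4.* Let $I$ be the group of 3-adic integers $i=\sum_{n\ge0}d_n3^n$. Under $\mu$ the digits are independent, and equal $0,1,2$ with probabilities $\frac14,\frac12,\frac14$. Define the continuous involutions
$$\sigma i=-1-i,\qquad\rho i=-i .$$
Their graphs are disjoint, and $\rho\sigma i=i+1$.

The map $\sigma$ replaces each digit $d_n$ by $2-d_n$, so it preserves $\mu$. On each residue class $a$ modulo $3^n$ with $0\le a\le3^n-2$, adding $1$ changes only the first $n$ digits and rescales $\mu$ by a constant. These classes cover every point except $-1$. Hence $\rho i=\sigma i+1$ preserves null sets.

Put $h=1-t/4$ and $c=h/(2-t)$, so that $c>\frac12+\frac t8$. Define
$$V(i,\sigma i)=\{(a,b)\in\mathbb R^2_+:a+b\le1\},$$
$$V(i,\rho i)=\{(a,b)\in\mathbb R_+^2:a+(1-t)b\le h,\ (1-t)a+b\le h\},$$
and $V(x)=\{0\}$ for all other groups. Thus $\sigma$-partners split a dollar freely. Each of two $\rho$-partners earns $c$, and transfers between them are taxed at rate $t$. Properties 1 and 2 are immediate.

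Suppose property 3 fails for some $u$ and $Z$. Since $\sigma$ and $\rho$ preserve null sets, almost every $i$ satisfies
$$u(i)+u(\sigma i)\ge1-\tfrac t5>h,\qquad\max\{u(i),u(\rho i)\}\ge c-\tfrac t{10}>\tfrac12 .\tag{6}$$
By Lemma 4, $u$ is exactly feasible under some assignment. Write $\mu=\alpha+\beta+\gamma$ for the populations it places in $\sigma$-pairs, in $\rho$-pairs and in all other groups. Then $\alpha$ is $\sigma$-invariant and $\beta$ is $\rho$-invariant.

*Step 1: $\gamma=0$.* Feasibility gives $u\le h$ almost everywhere for $\beta+\gamma$, and $u=0$ almost everywhere for $\gamma$. The measure $\beta+\gamma=\mu-\alpha$ is $\sigma$-invariant, so also $u\circ\sigma\le h$ almost everywhere for $\beta+\gamma$. Hence $u+u\circ\sigma\le h$ almost everywhere for $\gamma$. By (6), $\gamma=0$.

*Step 2: $\beta=0$.* Now $\beta=\mu-\alpha$ is invariant under both $\sigma$ and $\rho$, and hence under $i\mapsto i+1$. It gives equal mass to all residue classes modulo $3^n$, so it is a multiple of the measure with independent uniform digits. That measure is singular to $\mu$ by the law of large numbers. Since $\beta\le\mu$, we get $\beta=0$.

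*Step 3: an almost invariant set.* Since $\alpha=\mu$, we have $u+u\circ\sigma\le1$ almost everywhere. Let $A=\{u\le\frac12\}$. For almost every $i$, at least one of $i,\sigma i$ lies in $A$. By (6), at most one of $i,\rho i$ does. It follows that $\frac12\le\mu(A)<1$. Moreover, for almost every $i\in A$ we have $\rho i\notin A$, and so $\sigma\rho i=i-1\in A$.

*Step 4: no such set exists.* For $0\le a<3^n$, let $p_n(a)=\mu(A\mid i\equiv a\bmod3^n)$. For $a\ge1$, subtracting $1$ maps class $a$ to class $a-1$ without changing the later digits. Step 3 gives $p_n(a)\le p_n(a-1)$. So $p_n$ is at least as large on every class with $d_{n-1}=0$ as on every class with $d_{n-1}=2$.

By martingale convergence, $p_n(i\bmod3^n)\to1_A(i)$ in measure. Approximating $A$ by cylinder sets gives
$$\mu(A\cap\{d_{n-1}=2\})\to\tfrac14\mu(A)>0,\qquad\mu(A^c\cap\{d_{n-1}=0\})\to\tfrac14\mu(A^c)>0 .$$
For large $n$, some class with $d_{n-1}=2$ therefore has $p_n>\frac12$, while some class with $d_{n-1}=0$ has $p_n<\frac12$. This is a contradiction. ∎

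### 3.4 Related Literature

Part 2 of Theorem 3 is closest to Kaneko and Wooders (1986, 1996). It allows a continuum of types and unbounded sizes together, and needs neither compactness nor upper hemicontinuity. Those papers partition a given space of players, while we use Wang's distributional assignments. Hammond, Kaneko and Wooders (1989) treat finite coalitions of any size in exchange economies.

Ignoring product-null sets of blocking groups, as in part 1, is the stability notion of Greinecker and Kah (2021) and Greinecker and Vocke (2026). These papers, like Nöldeke and Samuelson (2018) and Carmona and Laohakunakorn (2024), assume continuous preferences. Several of them cover externalities or networks of contracts, which we do not. Within coalition formation, Theorem 3 shows that this notion needs no continuity for approximate feasibility. With bounded sizes, it needs only (C) for exact feasibility.

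The use of Scarf's lemma for fractional stable matchings follows Aharoni and Fleiner (2003), and the family $(f_r)$ is a Young measure.

Theorem 4 borrows the idea of two reflections from Laczkovich (1988). Ergodic obstructions to equilibrium appear in Simon (2003) and Hellman (2014). Our assignments may be fractional, which would defeat a purely combinatorial obstruction. The singular measure $\mu$ is what rules out the fractional solutions.

## 4 Conclusions

A bound on group sizes plays no role in the non-emptiness of the f-core. It suffices that utility is transferable and welfare finite, or that feasible sets are lower hemicontinuous. Without either property the f-core may be empty, even for pairs, although a payoff blocked by almost no group always exists. With closed feasible sets, a payoff in the f-core is paid exactly whenever it can be approximated without players escaping to ever larger groups.

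We leave two questions open. The first is whether every Borel surplus with infinite welfare has a non-integrable payoff in its f-core. The second is whether the f-core of a discontinuous two-sided market can be empty.

## Appendix A: Cited Results

**Kellerer (1984, Section 2).** Let $\lambda_1,\dots,\lambda_N$ be Borel probability measures on Polish spaces, and let $S$ be a bounded Borel function on the product. The supremum of $\int S\,d\pi$ over all couplings $\pi$ equals the infimum of $\sum_j\int f_j\,d\lambda_j$. The infimum is over integrable Borel functions $f_j$ with values in $(-\infty,\infty]$ such that $\sum_jf_j(z_j)\ge S(z)$ everywhere.

**Komlós (1967).** A bounded sequence in $L^1(\mu)$ has a subsequence whose Cesàro means converge almost everywhere.

**Change of topology (Kechris, 1995, Theorem 13.11).** A Borel map from a Polish space to a second countable space is continuous for some finer Polish topology with the same Borel sets.

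**Scarf's lemma (Scarf, 1967; see also Aharoni and Fleiner, 2003).** Let $(a_{pl})$ and $(c_{pl})$ be real matrices of the same shape, with $r$ rows and more than $r$ columns, and let $b\in\mathbb R^r_+$. Assume that

- the first $r$ columns of $(a_{pl})$ form the identity matrix;
- the set $\{w\ge0:aw=b\}$ is bounded;
- $c_{pp}\le c_{pl}\le c_{pp'}$ for all $p,p'\le r<l$ with $p\ne p'$.

Then there are a set $J$ of $r$ columns and a solution $w\ge0$ of $aw=b$, supported on $J$, with the following property. If $v_p=\min_{l\in J}c_{pl}$, then every column $l$ has a row $p$ with $c_{pl}\le v_p$.

## Appendix B: Omitted Proofs in Section 2

### B.1 Proof of Lemma 4

Refine the topology of $I$ so that $u$ is continuous. Condition (C) is preserved.

Let $\tau_k^n$ be the restriction of $\tau_k$ to $I^n$. Its marginals are at most $\mu$, so $(\tau_k^n)_k$ is bounded and tight. By Prokhorov's theorem and a diagonal argument, we may assume that $\tau^n_k\to\tau^n$ weakly for every $n$. Put $\tau=\sum_n\tau^n$. The measure
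$$\nu_N=\mu-\sum_{n\le N}L\tau^n$$
is the weak limit of the non-negative measures $\sum_{n>N}L\tau_k^n$. Hence $\nu_N\ge0$, and $\nu_N$ decreases to $\nu=\mu-L\tau\ge0$.

The set $F=\{x\in I^n:\vec u_\varepsilon(x)\in V(x)\}$ is closed. Since feasible sets are downward closed, every group outside $F$ has a member counted in (2). So $\tau^n_k(I^n\setminus F)\le D_k(\varepsilon)\to0$, and the portmanteau theorem gives $\tau^n(I^n\setminus F)=0$. Let $\varepsilon\downarrow0$ along a sequence. As $V(x)$ is compact, $\vec u(x)\in V(x)$ for $\tau$-almost all $x$.

If the sequence is size-tight, then $\nu(I)=\lim_N\nu_N(I)=0$, so $\tau$ is the required assignment.

If (D) holds, take the bounded continuous function $g=\min(u_\varepsilon,1)$. For $|x|=n$,
$$g[x]\le n\kappa_n+\#\{j:y^k_j(x)<u_\varepsilon(x_j)\}.$$
Integrate over the groups of size above $N$ and let $k\to\infty$. This gives
$$\int g\,d\nu\le\int g\,d\nu_N\le\sup_{n>N}\kappa_n .$$
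Letting $N\to\infty$ and $\varepsilon\downarrow0$ shows that $u=0$ almost everywhere for $\nu$. Add the population $\nu$ to $\tau$ as groups of size one. ∎

### B.2 Proof of Corollary 1

Let $(\tau_k)$ be maximizing and put $m_k(n)=n\,\tau_k(I^n)$. Passing to a subsequence, assume $m_k(n)\to m(n)$ for each $n$. Then $\sum_nm(n)\le1$. Choose $N_k\to\infty$ so slowly that
$$\sum_{n\le N_k}|m_k(n)-m(n)|\to0 .$$

Let $\nu_k$ be the population that $\tau_k$ places in groups of size above $N_k$. Apply Theorem 2, after rescaling, to $\nu_k$ and the surplus $s1_{\{|x|\le K\}}$. It gives a function $u_k$ that no group of size at most $K$ blocks, with $\int u_k\,d\nu_k=W_K(\nu_k)\le W$. Weak duality gives $W_K(x)\le u_k[x]$ for every $x$. Therefore
$$\int_{|x|>N_k}s\,d\tau_k\le W_K(\nu_k)+\sup_{n>N_k}\eta_n .$$

Reassign $\nu_k$ to groups of size at most $K$, with welfare within $1/k$ of $W_K(\nu_k)$. The resulting sequence is still maximizing. For $N\ge K$, it places a mass of at most $\sum_{n>N}m(n)+o(1)$ in groups of size above $N$. So it is size-tight, and part 3 of Theorem 1 applies. ∎

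### B.3 Proof of Proposition 1

Let $u$ be a minimizer in Theorem 2 and define
$$\tilde u(i)=\inf_{i'\in I}\{u(i')+\omega(d(i,i'))\}.$$
This function is real-valued, has modulus $\omega$, and satisfies $0\le\tilde u\le u$. For any two groups $x,x'$ of equal size,
$$u[x']+\sum_j\omega(d(x_j,x_j'))\ge s(x')+\sum_j\omega(d(x_j,x'_j))\ge s(x).$$
Taking the infimum over $x'$ gives $\tilde u\in\mathcal U$. So $\tilde u$ is also a minimizer. ∎

## Appendix C: Omitted Proofs in Section 3

### C.1 Proof of Lemma 5

*Discretization.* Put $\eta=1/(k(k+1))$. For each $m\le k$, choose a finite union $R_m$ of Borel rectangles with $\mu^{n_m}(E_m\triangle R_m)\le\eta$. Choose a finite Borel partition of $I$ such that each $R_m$ is a union of products of cells. Set $u_k=0$ on the null cells and disregard them from now on.

Call a product of cells $B=B_1\times\dots\times B_{n_m}$ *$m$-good* if $\mu^{n_m}(B\setminus E_m)\le\mu^{n_m}(B)/k$. The products inside $R_m$ that are not $m$-good have total measure at most $k\eta$. So the part of $E_m$ outside the $m$-good products has measure at most $\eta+k\eta=1/k$. If there is no good product for any $m\le k$, take $u_k=0$ and leave every player alone. Otherwise we apply Scarf's lemma.

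*The finite game.* The rows are the cells $P$, with $b_P=\mu(P)$. Let $M$ exceed all entries of $q^1,\dots,q^k$. There are two kinds of columns.

- Each cell $P$ has a unit column, which represents staying alone. Put $c_{PP}=0$ and $c_{P'P}=M$ for $P'\ne P$.
- Each pair $l=(m,B)$ with $m\le k$ and $B$ an $m$-good product has a column. Put $a_{Pl}=\#\{j:B_j=P\}$. Put $c_{Pl}=\min\{q^m_j:B_j=P\}$ if $a_{Pl}>0$, and $c_{Pl}=M$ otherwise.

Every column of $(a_{Pl})$ is non-negative and non-zero, so the hypotheses of Scarf's lemma hold. Let $J$, $w$ and $v$ be as in its conclusion. Set $u_k=v_P$ on $P$, and
$$\tau_k=\sum_Pw_P\,\mu(\cdot\mid P)+\sum_{l=(m,B)}w_l\,\mu^{n_m}(\cdot\mid B).$$
The equation $aw=b$ gives $L\tau_k=\mu$.

*Proof of (4).* If the unit column of $P$ lies in $J$, then $v_P=0$, which is feasible for a player alone. If $(m,B)\in J$, then $\vec u_k(x)\le q^m$ on $B$. So $\vec u_k(x)\in V(x)$ on $B\cap E_m$, which has conditional measure at least $1-1/k$. Summing over the columns, weighted by group size, gives (4).

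*Proof of (5).* Since $b_P>0$, some column $l\in J$ has $a_{Pl}>0$. Hence $v_P<M$ for every $P$. For each column $l=(m,B)$, Scarf's lemma gives a row $P$ with $c_{Pl}\le v_P<M$. Thus $q_j^m\le v_{B_j}$ for some $j$. So no point of an $m$-good product satisfies $\vec u_k(x)\ll q^m$. The rest of $E_m$ has measure at most $1/k$, which gives (5). ∎
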